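\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
  \newtheorem{proposition}[equation]{Proposition}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{remark}
  \newtheorem{remark}[equation]{Remark}

\title{Wandering subvarieties with a dense set of preperiodic tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polarized endomorphism of a complex projective variety. A subvariety $Y$ may contain a Zariski dense set of preperiodic points without being preperiodic. Ghioca, Tucker and Zhang conjectured that this cannot happen if the tangent spaces of $Y$ at these points are also preperiodic, for the action of $f$ on the Grassmann bundle. Using a pair of Latt\`es maps, we show that this form of the dynamical Manin--Mumford conjecture is false as stated: it fails for a quadric in $\PP^N$ for every $N\geq3$. It remains false if tangent spaces are replaced by jets of any fixed order. Each of our orbits meets the critical locus of $f$, and we do not settle the variant in which this is forbidden.
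\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $f$ of a complex projective variety $X$ is \emph{polarized} if $f^*L\cong L^{\otimes q}$ for some ample line bundle $L$ and some $q\geq2$. An irreducible subvariety $Y\subset X$ is \emph{preperiodic} if only finitely many of the $f^n(Y)$ are distinct, and \emph{wandering} otherwise. For a smooth point $P$ of $Y$ and an integer $r\geq1$, write
\[
Y_{P,r}=\Spec\bigl(\cO_{Y,P}/\fm_P^{r+1}\bigr).
\]
We say that $Y$ is \emph{preperiodic to order $r$ at $P$} if every $f^n$ restricts to a closed immersion on $Y_{P,r}$, and only finitely many of the subschemes $f^n(Y_{P,r})\subset X$ are distinct. When $r=1$, this says that every $df^n_P$ is injective on $T_PY$ and that the set
\[
\bigl\{\bigl(f^n(P),\,df^n_P(T_PY)\bigr)\mid n\geq0\bigr\}
\]
is finite. In other words, the orbit of $T_PY$ in the Grassmann bundle of $X$ is defined for all time and is finite.

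Zhang \cite{zhang-small,zhang-distributions} conjectured that $Y$ is preperiodic as soon as it contains a Zariski dense set of preperiodic points. Ghioca, Tucker and Zhang \cite{gtz} gave counterexamples coming from elliptic curves with complex multiplication, and Pazuki \cite{pazuki} found others. In these examples $f$ turns the tangent spaces of $Y$ through infinitely many directions, which led to the following revised conjecture.

\begin{conjecture}[Ghioca--Tucker--Zhang \cite{gtz}]
\label{conj:GTZ}
Let $f$ be a polarized endomorphism of $X$, and let $Y\subset X$ be an irreducible subvariety not contained in the singular locus of $X$. Then $Y$ is preperiodic if and only if it is preperiodic to order one at a Zariski dense set of smooth points.
\end{conjecture}

The ``if'' direction of this statement fails on projective space.

\begin{theorem}
\label{thm:quadric}
Let $N\geq3$, and put $a=-1+2i$ and $b=-1-2i$. Let $F\colon\PP^N\to\PP^N$ be the endomorphism which sends $[x_0:x_1:y_0:y_1:w_1:\dots:w_{N-3}]$ to
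\[
[x_0(x_0^2+ax_1^2)^2:x_1(ax_0^2+x_1^2)^2:y_0(y_0^2+by_1^2)^2:y_1(by_0^2+y_1^2)^2:w_1^5:\dots:w_{N-3}^5].
\]
Then the quadric $Y=\{x_0y_1=x_1y_0\}$ is wandering, and it is preperiodic to order one at a Zariski dense set of smooth points.
\end{theorem}

Nor is there any finite order at which such a criterion becomes correct.

\begin{theorem}
\label{thm:jets}
For every $r\geq1$, there are an endomorphism of a projective space, of degree at least $2$, and a wandering smooth rational curve which is preperiodic to order $r$ at infinitely many points.
\end{theorem}

Both theorems start from the construction in \cite{gtz}. One takes two endomorphisms of the same degree of an elliptic curve $E$, with ratio not a root of unity, and considers the diagonal under the product of the associated Latt\`es maps. What is new here is the choice of preperiodic points. We use torsion points which are permuted by the first endomorphism and killed by a power of the second. The quotient map $E\to\PP^1$ is ramified at the origin, so when the second coordinate arrives there, the image of the diagonal acquires a horizontal tangent line. The horizontal direction is preserved by any product map. From this moment on, the tangent line is therefore periodic.

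Two points need attention. The first coordinate must never meet a critical point, since otherwise the tangent line would be killed and its orbit would not be defined. This is arranged by taking the two endomorphisms to be coprime and of odd degree. Also, the ramification of $E\to\PP^1$ flattens the curve only to first order. To reach order $r$ we pinch the second factor into a cusp, check that the resulting map is still polarized, and apply Fakhruddin's embedding theorem \cite{fakhruddin}. The relation with the positive results of \cite{gtz} and of Ghioca--Nguyen--Ye \cite{gny} is discussed in Remark \ref{rmk:corrections}.

\section{Proofs of Theorems \ref{thm:quadric} and \ref{thm:jets}}

The flattening of the tangent line is an instance of the following criterion.

\begin{proposition}
\label{prop:criterion}
Let $C$ be a smooth projective curve and $D$ a projective variety, with endomorphisms $g\colon C\to C$ and $h\colon D\to D$. Let $\Gamma\subset C\times D$ be the graph of a morphism $\nu\colon C\to D$. Suppose that $c\in C$ and $r\geq1$ satisfy the following:
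\begin{enumerate}
\item\label{crit::periodic} $c$ is periodic under $g$, and its cycle contains no critical point of $g$;
\item\label{crit::collapse} for some $n\geq0$, the restriction of $h^n\circ\nu$ to $C_{c,r}$ factors through a reduced point $o\in D$ with $h(o)=o$.
\end{enumerate}
Then, under $g\times h$, the curve $\Gamma$ is preperiodic to order $r$ at $(c,\nu(c))$.
\end{proposition}

\begin{proof}
Identify $\Gamma$ with $C$ by the first projection. The restriction of $(g\times h)^k$ to $\Gamma$ is then $(g^k,h^k\circ\nu)$. By (\ref{crit::periodic}), the map $g^k$ is \'etale at $c$, so it carries $C_{c,r}$ isomorphically onto $C_{g^k(c),r}$. Hence $(g^k,h^k\circ\nu)$ is a closed immersion on $C_{c,r}$ for every $k\geq0$.

For $k\geq n$, the second component is the constant map to $o$ on $C_{c,r}$, by (\ref{crit::collapse}). The image of $C_{c,r}$ is therefore $C_{g^k(c),r}\times\{o\}$. As $c$ is periodic, there are only finitely many such subschemes.
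\end{proof}

We apply this to two Latt\`es maps of degree $5$; see \cite{milnor} for background. The numbers $a$ and $b$ are the roots of $m^2+2m+5$. They are non-associate primes of $\ZZ[i]$, with $ab=5$. For $m\in\{a,b\}$, set
\[
g_m(z)=z\left(\frac{z^2+m}{mz^2+1}\right)^2.
\]
This is the classical formula for complex multiplication on the lemniscate (see \cite[Chapter 15]{cox}), written in terms of the square of the lemniscatic sine. We verify below the properties that we need. The argument for statement (\ref{lattes::wandering}) is that of \cite{gtz}.

\begin{proposition}
\label{prop:lattes}
Let $f=g_a\times g_b$, and let $\Delta\subset\PP^1\times\PP^1$ be the diagonal. There is an infinite set $S\subset\PP^1(\CC)$ for which the following statements hold:
\begin{enumerate}
\item\label{lattes::wandering} the curves $f^n(\Delta)$, for $n\geq0$, are pairwise distinct;
\item\label{lattes::periodic} each $c\in S$ is periodic under $g_a$, and its cycle contains no critical point of $g_a$;
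\item\label{lattes::collapse} for each $c\in S$, some iterate $g_b^n$ has a double zero at $c$;
\item\label{lattes::order-one} for each $c\in S$, the curve $\Delta$ is preperiodic to order one at $(c,c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\wp$ be the Weierstrass function satisfying $(\wp')^2=4\wp^3-4\wp$. Its period lattice $\Lambda$ is a free $\ZZ[i]$-module of rank one. Put $E=\CC/\Lambda$ and $\pi=1/\wp$. Then $\pi\colon E\to\PP^1$ is the quotient by $\pm1$. It is ramified exactly at $E[2]$, has a double zero at the origin, and satisfies $(\pi')^2=4\pi(1-\pi^2)$. We claim that
\begin{equation}
\label{eq:semiconj}
g_m(\pi(u))=\pi(mu)\qquad\text{for }m\in\{a,b\}.
\end{equation}
Put $R=z^4-(4m+2)z^2+1$. Using $m^2+2m+5=0$, one computes
\[
g_m'(z)=\frac{m(z^2+m)R}{(mz^2+1)^3},\qquad
(mz^2+1)^4-z^2(z^2+m)^4=(1-z^2)R^2.
\]
These identities give $z(1-z^2)(g_m')^2=m^2g_m(1-g_m^2)$. So both sides of \eqref{eq:semiconj} are nonconstant solutions of $(y')^2=4m^2y(1-y^2)$ vanishing at $u=0$. Both then solve $y''=2m^2(1-3y^2)$ with $y(0)=y'(0)=0$, and the claim follows.

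By \eqref{eq:semiconj}, the preimage of $f^n(\Delta)$ under $\pi\times\pi$ is the union of the two elliptic curves $\{(a^nu,\pm b^nu)\mid u\in E\}$. Their tangent lines have slopes $\pm(b/a)^n$. Since $a$ and $b$ are non-associate primes, $b/a$ is not a root of unity. This proves (\ref{lattes::wandering}).

Now let
\[
S=\bigcup_{n\geq1}\pi\bigl(E[b^n]\setminus\{0\}\bigr).
\]
The group $E[b^n]\cong\ZZ[i]/(b^n)$ has order $5^n$. Hence $S$ is infinite, and $\pi$ is unramified at every point of $E[b^n]\setminus\{0\}$. Take $c=\pi(t)$ with $t\in E[b^n]\setminus\{0\}$. As $a$ is a unit modulo $b^n$, multiplication by $a$ permutes $E[b^n]\setminus\{0\}$, so $c$ is periodic under $g_a$. Differentiating \eqref{eq:semiconj} at $a^kt$, and using that $\pi$ is unramified at $a^{k+1}t$, shows that $g_a$ is unramified at $\pi(a^kt)$. This proves (\ref{lattes::periodic}).

The function $g_b^n(\pi(u))=\pi(b^nu)$ has a double zero at $u=t$, and $\pi$ is unramified at $t$. This proves (\ref{lattes::collapse}). Since $g_b(0)=0$, statement (\ref{lattes::order-one}) follows from Proposition \ref{prop:criterion}, applied with $C=D=\PP^1$, $g=g_a$, $h=g_b$, $\nu=\mathrm{id}$, $o=0$ and $r=1$.
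\end{proof}

The map $f$ is polarized by $\cO(1,1)$, so Proposition \ref{prop:lattes} already contradicts Conjecture \ref{conj:GTZ}. We pass to projective space by a fibration in tori.

\begin{proof}[Proof of Theorem \ref{thm:quadric}]
For $m\in\{a,b\}$ we have $m\neq0$ and $m^2\neq1$, so the forms $x_0(x_0^2+mx_1^2)^2$ and $x_1(mx_0^2+x_1^2)^2$ have no common zero on $\PP^1$. Thus $F$ is a morphism, and $F^*\cO(1)\cong\cO(5)$.

Let $U\subset\PP^N$ be the open set on which $(x_0,x_1)$, $(y_0,y_1)$ and each $w_j$ are nonzero. Then $F^{-1}(U)=U$. The projection
\[
\rho=([x_0:x_1],[y_0:y_1])\colon U\to\PP^1\times\PP^1
\]
is a torsor under the torus $T\cong\GG_m^{N-2}$ which rescales $(x_0,x_1)$, $(y_0,y_1)$ and the $w_j$ independently. We have $Y\cap U=\rho^{-1}(\Delta)$, which is smooth, and
\[
\rho\circ F=f\circ\rho,\qquad F(\tau\cdot P)=\tau^5\cdot F(P)\quad\text{for }\tau\in T,\ P\in U.
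\]
In particular, $F$ maps $\rho^{-1}(p)$ onto $\rho^{-1}(f(p))$ by a finite \'etale map, for every $p$. It follows that $F^n(Y)\cap U=\rho^{-1}(f^n(\Delta))$. So $Y$ is wandering by Proposition \ref{prop:lattes} (\ref{lattes::wandering}).

Let $c\in S$ and $p=(c,c)$. We check that the preperiodic points of $F$ are Zariski dense in $\rho^{-1}(p)$. Choose $n$ such that $p'=f^n(p)$ is periodic, say of period $k$. After identifying $\rho^{-1}(p')$ with $T$, the map $F^k$ has the form $\tau\mapsto\tau_0\tau^{5^k}$. It has a fixed point, and the translates of this point by the torsion of $T$ form a dense set of preperiodic points. Their preimages under the finite \'etale map $F^n\colon\rho^{-1}(p)\to\rho^{-1}(p')$ are preperiodic and dense in $\rho^{-1}(p)$. The fibers $\rho^{-1}(c,c)$ with $c\in S$ are infinitely many distinct divisors in the irreducible variety $Y\cap U$. Hence the preperiodic points lying in these fibers are Zariski dense in $Y$.

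Let $P$ be one of these points, with $\rho(P)=p$. It remains to show that $Y$ is preperiodic to order one at $P$. By Proposition \ref{prop:lattes} (\ref{lattes::order-one}), each $\ell_n=df^n_p(T_p\Delta)$ is a line, and the pairs $(f^n(p),\ell_n)$ take finitely many values. Let $V_n\subset T_{F^n(P)}\PP^N$ be the preimage of $\ell_n$ under $d\rho$. Then $V_0=T_PY$, and there are exact sequences
\[
0\to\ker d\rho_{F^n(P)}\to V_n\to\ell_n\to0.
\]
The differential of $F$ maps the $n$th sequence to the $(n+1)$st. It is an isomorphism on the left, because $F$ is \'etale on the fibers of $\rho$, and on the right, because $\ell_{n+1}$ is a line. So $dF^n_P$ maps $T_PY$ isomorphically onto $V_n$. Finally, $V_n$ is determined by $F^n(P)$ and $\ell_n$, so the pairs $(F^n(P),V_n)$ take finitely many values.
\end{proof}

For jets of higher order we use the following result of Fakhruddin \cite[Corollary 2.2]{fakhruddin}. If $\varphi$ is a polarized endomorphism of a projective variety $X$ over an infinite field, then there are a closed immersion $\iota\colon X\to\PP^N$ and a morphism $\Phi\colon\PP^N\to\PP^N$ with $\Phi\circ\iota=\iota\circ\varphi$.

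\begin{proof}[Proof of Theorem \ref{thm:jets}]
Let $\nu\colon\PP^1\to D$ be the normalization of the projective curve obtained from $\PP^1$ by replacing the local ring at $0$ with
\[
\cO_{D,o}=\CC+z^{r+1}\cO_{\PP^1,0},\qquad o=\nu(0).
\]
This is the singular curve attached to the modulus $(r+1)\cdot 0$ in \cite[Chapter IV]{serre}. The map $\nu$ is bijective, and is an isomorphism away from $o$. Since $g_b(0)=0$, pullback by $g_b$ preserves $\cO_{D,o}$. At the other points of the source there is no condition to check, so $g_b$ descends to an endomorphism $h$ of $D$ with $h\circ\nu=\nu\circ g_b$ and $h(o)=o$.

We first show that $h$ is polarized. A line bundle on $D$ is the same as a line bundle on $\PP^1$ together with a trivialization, up to a scalar, over $\Spec\CC[z]/(z^{r+1})$. Taking logarithms, we obtain
\[
\Pic^0(D)\cong\bigl(\CC[z]/(z^{r+1})\bigr)^\times/\CC^\times\cong(z)/(z^{r+1}).
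\]
On this vector space, $h^*$ acts by the substitution $z\mapsto g_b(z)=b^2z+\cdots$. It is triangular, with eigenvalues $b^2,b^4,\dots,b^{2r}$. None of these equals $5=ab$, as $a$ does not divide a power of $b$. Therefore $M\mapsto h^*M\otimes M^{\otimes-5}$ is a bijection of $\Pic^0(D)$. Let $L_0$ be a line bundle of degree $1$ on $D$. Since $h^*L_0\otimes L_0^{\otimes-5}$ has degree $0$, it is isomorphic to $h^*M\otimes M^{\otimes-5}$ for some $M\in\Pic^0(D)$. Then $L=L_0\otimes M^{-1}$ is ample and $h^*L\cong L^{\otimes5}$. It follows that $\varphi=g_a\times h$ is an endomorphism of $X=\PP^1\times D$ which is polarized by $\cO(1)\boxtimes L$.

Let $\Gamma\cong\PP^1$ be the graph of $\nu$. We have $\varphi^n(\Gamma)=(\mathrm{id}\times\nu)(f^n(\Delta))$, and $\mathrm{id}\times\nu$ is bijective. So $\Gamma$ is wandering by Proposition \ref{prop:lattes} (\ref{lattes::wandering}).

Next let $c\in S$. Condition (\ref{crit::periodic}) of Proposition \ref{prop:criterion} holds for $g=g_a$ by Proposition \ref{prop:lattes} (\ref{lattes::periodic}). By Proposition \ref{prop:lattes} (\ref{lattes::collapse}), there is an $n$ with $g_b^n(c)=0$. The maximal ideal of $\cO_{D,o}$ is $z^{r+1}\cO_{\PP^1,0}$, so its pullback by $h^n\circ\nu=\nu\circ g_b^n$ lies in $\fm_c^{r+1}$. This is condition (\ref{crit::collapse}). Hence $\Gamma$ is preperiodic to order $r$ at $(c,\nu(c))$ for all of the infinitely many $c\in S$.

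Finally, take $\iota$ and $\Phi$ as in Fakhruddin's theorem. The map $\Phi$ has degree at least $2$, since $\varphi$ is neither constant nor injective. As $\iota$ is an equivariant closed immersion, the curve $\iota(\Gamma)$ is wandering under $\Phi$ and is preperiodic to order $r$ at infinitely many points.
\end{proof}

\begin{remark}
\label{rmk:corrections}
In Theorem \ref{thm:quadric}, the map $F$ is \'etale at every point of each of our orbits except one. The exception is the last point before the second coordinate of $\rho$ becomes $0$. In particular, it does not help to add to Conjecture \ref{conj:GTZ} the requirement that the map be \'etale along the eventual cycles. Our examples do not contradict either of the following two variants:
\begin{enumerate}
\item\label{variant::etale} one requires the map to be \'etale along the entire orbit of each of the given points;
\item\label{variant::special} following Ghioca and Tucker \cite{gt}, one drops the tangent condition and allows $Y$ to be preperiodic under a polarized endomorphism commuting with an iterate of the given map.
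\end{enumerate}
For (\ref{variant::special}), note that $\Delta$ is invariant under $g_a\times g_a$, which commutes with $f$. For (\ref{variant::etale}), suppose that $t\notin E[2]$ and that $f$ is \'etale along the orbit of $(\pi(t),\pi(t))$. By \eqref{eq:semiconj}, the map $\pi\times\pi$ is then \'etale at every $(a^nt,b^nt)$. A finite orbit for the tangent line of $\Delta$ would thus allow only finitely many slopes $(b/a)^n$, which is impossible.

Conjecture \ref{conj:GTZ} is stated as a theorem for split maps of $\PP^1\times\PP^1$, for lines in \cite{gtz} and for all curves in \cite{gny}. Proposition \ref{prop:lattes} shows that the Latt\`es case of those statements needs a further hypothesis such as (\ref{variant::etale}). The results of \cite{gny} for non-exceptional maps use no tangent condition and are unaffected.
\end{remark}

\end{document}
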